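\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cont}{\mathfrak{c}}

\title{Relatively invariant measures and forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that having a relatively invariant measure (RIM) is not an absolute property of an extension of minimal flows, answering a question of Hoffmann and Zucker. Every countably infinite group has an open extension of minimal flows which is not RIM, but becomes RIM once a Cohen real is added. Among the ccc complete Boolean algebras of size at most continuum, those which never make a non-RIM extension RIM are exactly the measure algebras. We also give examples of the least possible weight $\aleph_1$, and deduce that RIM cannot be tested on metrizable intermediate factors.
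\end{abstract}

\maketitle

\section{Introduction}

A \emph{relatively invariant measure}, or \emph{RIM section}, for an extension of flows $\pi\colon X\to Y$ assigns to each $y\in Y$ a probability measure on the fibre $\pi^{-1}(y)$, continuously and equivariantly. The notion is due to Glasner \cite{Gl75} and is a basic tool in the structure theory of minimal flows. For instance, the relative regionally proximal relation of an open RIM extension is an equivalence relation \cite{AMWW}, and RIM extensions underlie Glasner's description of metrizable tame minimal flows \cite{Gl18}.

Basso and Zucker \cite{BZ} showed how to remove metrizability assumptions from such results by forcing. One collapses a cardinal to make the flow metrizable, applies the metrizable theory, and returns to the ground model by absoluteness. For this, the properties involved should be $\Delta_1$ in the L\'evy hierarchy. That is known for minimality, tameness, irreducibility and equicontinuity \cite{BZ}, and for strong proximality and openness by work of Hoffmann and Zucker \cite{HZ}, who extended Glasner's structure theorem to all tame minimal flows. For RIM they obtained only a $\Sigma_1$ definition, and they asked whether it is $\Delta_1$ \cite[Proposition 2.4 and Question 2.5]{HZ}.

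Two classical cases frame the problem. If $Y$ is a point, a RIM section is an invariant measure, and its existence is a $\Delta_1$ property, as noted in \cite{HZ}. If the group is trivial and minimality is dropped, a RIM section is a regular averaging operator in the sense of Pe\l czy\'nski \cite{Pe}. The case that matters for structure theory is that of minimal flows, where a section is already determined by its value at one point. We consider three questions about this case.
\begin{enumerate}
\item[(Q1)] Can an extension of minimal flows acquire a RIM section in a forcing extension?
\item[(Q2)] If so, which forcing notions can add one?
\item[(Q3)] How large must the flows be, and can RIM be detected on metrizable factors?
\end{enumerate}

Section \ref{sec: prelim} contains the background on sections and on flows in forcing extensions. There we also use the generic orbit equivalence theorem of Sullivan, Weiss and Wright \cite{SWW} to give every countably infinite group a free minimal Cantor flow $Y$ with a minimal extension by the $2$-adic integers (Lemma \ref{lem: base}).

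Section \ref{sec: construction} contains the main construction. To a compact space $Z$ and a family $\Sigma$ of sequences of clopen subsets of $Z$ we attach an open minimal extension $X\to Y$. It is RIM if and only if there is a convergent sequence of probability measures $\mu_n$ on $Z$ with $\mu_n(c_n)\to 0$ for all $(c_n)\in\Sigma$ (Theorem \ref{thm: realization}), and this equivalence persists in every forcing extension (Proposition \ref{prop: persists}). The first step adapts the idea behind the non-uniquely ergodic Toeplitz flows of Oxtoby \cite{Ox} and Williams \cite{Wi}: prescribing symbols on a dense open set of small measure gives minimality, while the remaining symbols can be sampled at will. The second step splits the flow over a single orbit of $Y$, so that continuity of a section at one point becomes a countable additivity condition on the sampling law.

Section \ref{sec: absolute} gives two absoluteness results, valid for all topological groups. Measure algebras add no RIM sections, because a name for a section can be integrated (Proposition \ref{prop: random}). No forcing adds a RIM section when $X$ is metrizable (Proposition \ref{prop: small}).

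Section \ref{sec: adding} answers the three questions, for every countably infinite group. For (Q2), Theorem \ref{thm: main} shows that a ccc complete Boolean algebra of size at most $\cont=2^{\aleph_0}$ adds a RIM section to some open extension of minimal flows if and only if it is not a measure algebra. In particular one Cohen real suffices, which answers (Q1) and shows that the question of Hoffmann and Zucker has a negative answer (Corollary \ref{cor: cohen}). For (Q3), a Hausdorff gap gives a ZFC example of the optimal weight $\aleph_1$. It is not RIM, although all of its metrizable intermediate factors are (Theorem \ref{thm: gap}).

\section{Preliminaries on relatively invariant measures}\label{sec: prelim}

\subsection{Flows and sections}
A \emph{$G$-flow} is a nonempty compact Hausdorff space with a continuous action of $G$, and an \emph{extension} is a continuous equivariant surjection between flows. An extension is \emph{irreducible} if every nonempty open set contains a fibre. We write $C(X)$ for the real continuous functions on $X$, and $\Prob(X)$ for the regular Borel probability measures with the weak$^*$ topology. If $X$ is zero-dimensional, we identify $\Prob(X)$ with the set of finitely additive probability measures on the algebra $\Clop(X)$ of clopen sets. Convergence then means convergence on each clopen set.

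\begin{definition}
A \emph{RIM section} for an extension $\pi\colon X\to Y$ is a continuous equivariant map $Y\to\Prob(X)$, $y\mapsto\lambda_y$, such that $\lambda_y(\pi^{-1}(y))=1$ for all $y$. We say that $\pi$ is \emph{RIM} if it has such a section.
\end{definition}

The formula $Pf(y)=\int f\,d\lambda_y$ gives the following reformulation.

\begin{fact}[\cite{Gl75}]\label{fac: operator}
An extension $\pi\colon X\to Y$ is RIM if and only if there is a positive equivariant linear map $P\colon C(X)\to C(Y)$ with $P(h\circ\pi)=h$ for all $h\in C(Y)$.
\end{fact}

\subsection{Flows in forcing extensions}\label{sec: forcing}
We follow the conventions of \cite{BZ,HZ}, and refer to \cite{Jech} for forcing. Let $X$ be a compact space in the ground model $\V$, and let $\V[H]$ be a forcing extension. In $\V[H]$, the ground model uniformity makes $X$ a precompact uniform space, whose completion we denote by $\widehat X$. Group actions and continuous maps from $\V$ extend to the completions. The extensions $\widehat f$ of the ground model functions $f\in C(X)$ have the same norms, and by the Stone--Weierstrass theorem they are dense in $C(\widehat X)$.

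If $X$ is zero-dimensional, then $\widehat X$ is the Stone space, computed in $\V[H]$, of the ground model algebra $\Clop(X)$. In particular $\widehat X$ has no new clopen sets. A zero-dimensional flow is minimal when each nonempty clopen set has finitely many translates covering the space. It is free when for each $g\neq e$ there is a finite clopen partition whose cells $U$ satisfy $gU\cap U=\emptyset$. Both properties therefore pass from $X$ to $\widehat X$.

\begin{definition}
A complete Boolean algebra $\B$ \emph{adds a RIM section} to $\pi\colon X\to Y$ if $\pi$ is not RIM, but some nonzero element of $\B$ forces that $\widehat\pi\colon\widehat X\to\widehat Y$ is RIM.
\end{definition}

A \emph{measure algebra} is a complete Boolean algebra which carries a strictly positive $\sigma$-additive probability measure.

\subsection{A minimal group extension}\label{sec: base}
Except in Section \ref{sec: absolute}, from now on $G$ is a countably infinite discrete group. Let $K=\Z_2$ be the group of $2$-adic integers, with Haar probability measure $m$, and let $K_N=2^NK$.

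\begin{fact}[{\cite[Theorem 1.8]{SWW}}]\label{fac: SWW}
Suppose that two countable groups act by homeomorphisms on two perfect Polish spaces, each with a dense orbit. Then there is a homeomorphism between invariant dense $G_\delta$ subsets of the two spaces which maps orbits onto orbits.
\end{fact}

\begin{lemma}\label{lem: base}
There are a free minimal $G$-flow $Y$ on the Cantor set and a continuous cocycle $\gamma\colon G\times Y\to K$ such that the flow
\[
\Omega=Y\times K,\qquad g(y,k)=(gy,\,k+\gamma(g,y)),
\]
is minimal.
\end{lemma}

\begin{proof}
By a theorem of Ellis \cite{El}, $G$ acts freely on $\beta G$, hence on a minimal subflow of $\beta G$. For each $g\ne e$ choose a finite clopen partition of this subflow whose cells satisfy $gU\cap U=\emptyset$. The translates of these cells generate a countable Boolean algebra. Its Stone space $Y_0$ is a free minimal metrizable flow, and it is perfect because it is infinite and minimal.

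Apply Fact \ref{fac: SWW} to $Y_0$ and to the action of $\Z$ on $\Z_3$ by translation. We obtain an invariant dense $G_\delta$ set $Y_1\subseteq Y_0$ and a topological embedding $\theta\colon Y_1\to\Z_3$ which maps orbits onto orbits. Then $\gamma_1(g,y)=\theta(gy)-\theta(y)$ is a Borel cocycle with values in the discrete group $\Z$. Replacing $Y_1$ by a smaller invariant dense $G_\delta$ set, we may assume that $\gamma_1$ is continuous.

Regard $\Z$ as a subgroup of $K$. Define $j\colon Y_1\to Y_0\times K^G$ by $j(y)=(y,(\gamma_1(g,y))_{g})$, and let $Y$ be the closure of $j(Y_1)$. Put
\[
h\big(y,(k_g)_g\big)=\big(hy,(k_{gh}-k_h)_g\big),\qquad \gamma\big(h,(y,(k_g)_g)\big)=k_h .
\]
We have $hj(y)=j(hy)$ and $\gamma(h,j(y))=\gamma_1(h,y)$. By density, these formulas define an action on $Y$ and a continuous cocycle. The flow $Y$ is zero-dimensional and metrizable, and it is free because it extends $Y_0$. Since $j$ is continuous, $j(y)$ is the only point of $Y$ above $y\in Y_1$.

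Any subflow of $\Omega$ projects onto $Y_0$, so it contains a point $(j(y),k)$ with $y\in Y_1$. The orbit of this point is
\[
\big\{\big(j\theta^{-1}(\theta(y)+n),\,k+n\big):n\in\Z\big\}.
\]
As $(1,1)$ generates a dense subgroup of $\Z_3\times\Z_2$, this orbit is dense in $j(Y_1)\times K$, hence in $\Omega$. So $\Omega$ is minimal. Then $Y$ is infinite and minimal, so it is a Cantor set.
\end{proof}

We fix $Y$ and $\Omega$ as in the lemma. The action of $G$ on $\Omega$ commutes with translations of the second coordinate. For a Borel set $E\subseteq\Omega$ we write
\[
E_y=\{k:(y,k)\in E\},\qquad \|E\|=\sup_{y\in Y}m(E_y).
\]
Note that $\|gE\|=\|E\|$ for all $g\in G$. The next two lemmas are elementary.

\begin{lemma}\label{lem: Haar}
The map $y\mapsto\delta_y\otimes m$ is the only RIM section for $\Omega\to Y$.
\end{lemma}

\begin{proof}
Let $y\mapsto\delta_y\otimes m_y$ be a RIM section and $\chi$ a nontrivial character of $K$. The continuous function $a(y)=\int\chi\,dm_y$ satisfies $a(gy)=\chi(\gamma(g,y))a(y)$. So $(y,k)\mapsto a(y)\overline{\chi(k)}$ is invariant, and hence constant by minimality. This forces $a=0$. Thus $m_y=m$ for all $y$.
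\end{proof}

\begin{lemma}\label{lem: thin}
Given $M,l\in\N$ and $\varepsilon>0$, there are $l$ pairwise disjoint clopen subsets of $K$, of total measure at most $\varepsilon$, each of which meets every coset of $K_M$.
\end{lemma}

\begin{proof}
Choose $M'\ge M$ with $l\,2^{M-M'}\le\min(1,\varepsilon)$, and take the sets
$\{0,\dots,2^M-1\}+2^Mi+K_{M'}$ for $0\le i<l$.
\end{proof}

\section{Minimal extensions with prescribed sections}\label{sec: construction}

Throughout this section, $Z$ is a nonempty separable zero-dimensional compact Hausdorff space, and $\Sigma$ is a set of at most $\cont$ sequences $c=(c_n)_{n\in\N}$ of clopen subsets of $Z$. By the Hewitt--Marczewski--Pondiczery theorem, a product of at most $\cont$ separable spaces is separable. So we may fix dense sequences $(z_j)_{j\in\N}$ in $Z$ and $(w_j)_{j\in\N}$ in $2^\Sigma$.

\begin{definition}
The family $\Sigma$ is \emph{negligible} if there is a convergent sequence $(\mu_n)$ in $\Prob(Z)$ such that $\mu_n(c_n)\to0$ for every $c\in\Sigma$.
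\end{definition}

For example, $\Sigma$ is negligible if there is a point $z\in Z$ which, for each $c\in\Sigma$, lies in $c_n$ for only finitely many $n$. Indeed, we may take $\mu_n=\delta_z$.

\subsection{Prescribing symbols on a small open set}

\begin{proposition}\label{prop: filling}
There are clopen sets $\emptyset=O_0\subseteq O_1\subseteq\cdots\subseteq\Omega$ with union $O$, and a locally constant map $\xi\colon O\to Z$, with the following properties.
\begin{enumerate}
\item $\|O\setminus O_s\|\le2^{-s-1}$ for every $s$. In particular $\|O\|\le 1/2$.
\item Let $\omega=(y,k)\in\Omega$, let $N\in\N$, and let $F\subseteq G$ be finite. For $g\in F$ let $W_g\subseteq Z$ be a nonempty open set, such that $\xi(g\omega)\in W_g$ if $g\omega\in O$. Then there is $\omega'=(y,k')$ with $k'\in k+K_N$ such that $g\omega'\in O$ and $\xi(g\omega')\in W_g$ for all $g\in F$.
\end{enumerate}
\end{proposition}

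\begin{proof}
Consider the pairs $(F,U)$ in which $F\subseteq G$ is finite, $U\subseteq Y$ is clopen, and the sets $gU$ for $g\in F$ are pairwise disjoint. List them as $(F_s,U_s)_{s\ge1}$, each pair occurring infinitely often.

Suppose that $O_{s-1}$ is defined, and that $\xi$ is defined on it with finitely many level sets, all clopen. Choose $M_s\geq s$ such that these level sets are invariant under translation of the second coordinate by $K_{M_s}$. By Lemma \ref{lem: thin}, choose pairwise disjoint clopen sets $J_p\subseteq K$, indexed by the maps $p\colon F_s\to\{0,\dots,s\}$, which have total measure at most $2^{-s-1}$ and each of which meets every coset of $K_{M_s}$. The clopen sets $g(U_s\times J_p)$, for $g\in F_s$ and $p$ as above, are pairwise disjoint. Let $O_s$ be the union of $O_{s-1}$ and all these sets, and put
\[
\xi=z_{p(g)}\quad\text{on } g(U_s\times J_p)\setminus O_{s-1}.
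\]
A point of $Y$ lies in $gU_s$ for at most one $g\in F_s$. Hence $\|O_s\setminus O_{s-1}\|\le2^{-s-1}$, and (1) follows.

For (2), freeness gives a clopen neighbourhood $U$ of $y$ whose translates by $F$ are pairwise disjoint. Choose $p\colon F\to\N$ with $z_{p(g)}\in W_g$ for all $g\in F$. Take $s\ge1$ which is at least $N$ and at least all values of $p$, and which satisfies $(F_s,U_s)=(F,U)$. Pick $k'\in J_p\cap(k+K_{M_s})$ and let $\omega'=(y,k')$.

Fix $g\in F$. The points $g\omega$ and $g\omega'$ differ by a translation in $K_{M_s}$. If $g\omega\in O_{s-1}$, then $g\omega'\in O_{s-1}$ and $\xi(g\omega')=\xi(g\omega)\in W_g$. Otherwise $g\omega'\in g(U\times J_p)\setminus O_{s-1}$, and $\xi(g\omega')=z_{p(g)}\in W_g$.
\end{proof}

\begin{definition}
Let
\[
X_0=\{(\omega,u)\in\Omega\times Z^G: u_g=\xi(g\omega)\text{ whenever }g\omega\in O\},
\]
with the action $h(\omega,u)=(h\omega,(u_{gh})_g)$. Let $\pi_0\colon X_0\to Y$ be the projection.
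\end{definition}

The set $X_0$ is invariant and projects onto $\Omega$. It is closed because $O$ is open and $\xi$ is continuous.

\begin{lemma}\label{lem: box}
Let $\cU_0\subseteq X_0$ be open and $y\in\pi_0(\cU_0)$. Then there are a clopen neighbourhood $U$ of $y$ and a coset $k'+K_{N'}$ such that every point of $X_0$ above $U\times(k'+K_{N'})$ belongs to $\cU_0$.
\end{lemma}

\begin{proof}
Take $(\omega,u)\in\cU_0$ with $\omega=(y,k)$. We may assume that $\cU_0$ is a basic neighbourhood of this point. It then consists of the points of $X_0$ which lie above a box $U'\times(k+K_N)$ and whose $g$-th symbol lies in $W_g$, for $g$ in a finite set $F$. Let $\omega'=(y,k')$ be given by Proposition \ref{prop: filling}(2). The conditions
\[
\omega''\in U'\times(k+K_N),\qquad g\omega''\in O\ \text{ and }\ \xi(g\omega'')\in W_g\quad(g\in F)
\]
define an open neighbourhood of $\omega'$, and every point of $X_0$ above it lies in $\cU_0$. Any box around $\omega'$ inside this neighbourhood is as required.
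\end{proof}

\subsection{Splitting over an orbit}
Fix a point $y_\infty\in Y$. Partition $Y\setminus\{y_\infty\}$ into nonempty clopen sets $L_n$, $n\in\N$, such that the sets $\{y_\infty\}\cup\bigcup_{n\ge N}L_n$ form a neighbourhood base at $y_\infty$. Split each $L_n$ into two nonempty clopen sets $A_n$ and $B_n$. By Lemma \ref{lem: thin}, choose pairwise disjoint clopen sets $R_{n,0},\dots,R_{n,n}\subseteq K$, each meeting every coset of $K_n$, whose union $R_n$ has measure at most $2^{-n}$.

We define $f\colon X_0\setminus\pi_0^{-1}(y_\infty)\to2^\Sigma$ as follows. Let $x=(\omega,u)$, where $\omega=(y,k)$ and $y\in L_n$.
\begin{itemize}
\item If $k\in R_{n,j}$, then $f(x)=w_j$.
\item If $k\notin R_n$, then for each $c\in\Sigma$,
\begin{equation}\label{eq: f}
f(x)(c)=1\iff y\in A_n,\ \ \omega\notin O_n\ \text{ and }\ u_e\in c_n .
\end{equation}
\end{itemize}
Every coordinate of $f$ is locally constant, so $f$ is continuous. The first clause will give minimality and openness. The second will control the sections.

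\begin{definition}\label{def: X}
Let
\[
X=\{(x,v)\in X_0\times(2^\Sigma)^G: v_g=f(gx)\text{ whenever }\pi_0(gx)\ne y_\infty\},
\]
with the action $h(x,v)=(hx,(v_{gh})_g)$. We write $\rho\colon X\to\Omega$ and $\pi=\pi_{Z,\Sigma}\colon X\to Y$ for the projections.
\end{definition}

Again $X$ is closed and invariant, and $\rho$ is onto. The space $X$ is zero-dimensional, and its weight is at most the maximum of $\aleph_0$, $|\Sigma|$ and the weight of $Z$.

\begin{proposition}\label{prop: minimal}
The flow $X$ is minimal, $\rho$ is irreducible, and $\pi$ is open.
\end{proposition}

\begin{proof}
Let $\cU\subseteq X$ be open, let $(x,v)\in\cU$ and put $y=\pi_0(x)$. We will find nonempty open sets $E\subseteq\Omega$ with $\rho^{-1}(E)\subseteq\cU$ whose projections to $Y$, together with $y$, cover a neighbourhood of $y$. This shows that $\pi$ is open and that $\rho$ is irreducible. It also shows that every orbit in $X$ meets $\cU$, because $\Omega$ is minimal.

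After translating, we may assume that $y\notin Gy_\infty$ or $y=y_\infty$. If $gy\ne y_\infty$, then near $(x,v)$ the coordinate $v_g$ is a continuous function of the $X_0$-coordinate.

If $y\notin Gy_\infty$, this applies to every $g$. So $\cU$ contains all points of $X$ above some open neighbourhood $\cU_0$ of $x$, and the box from Lemma \ref{lem: box} is as required.

If $y=y_\infty$, then by freeness it applies to every $g\ne e$. So $\cU$ contains a set
\[
\{(x',v')\in X:x'\in\cU_0,\ v'_e\in W\},
\]
where $\cU_0\ni x$ and $W\ni v_e$ are open. Let $U\times(k'+K_{N'})$ be the box from Lemma \ref{lem: box}, and choose $j$ with $w_j\in W$. For all sufficiently large $n$ we have $L_n\subseteq U$ and $n\ge\max(j,N')$. Then
\[
E_n=L_n\times\big(R_{n,j}\cap(k'+K_{N'})\big)
\]
is a nonempty open set which projects onto $L_n$. Every $(x',v')\in\rho^{-1}(E_n)$ has $x'\in\cU_0$ and $v'_e=f(x')=w_j$, so it belongs to $\cU$.
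\end{proof}

\subsection{The sections}
We can now decide when $\pi_{Z,\Sigma}$ is RIM.

\begin{theorem}\label{thm: realization}
The extension $\pi_{Z,\Sigma}$ is RIM if and only if $\Sigma$ is negligible.
\end{theorem}

\begin{proof}
We write the points of $X$ as $(\omega,u,v)$ with $\omega=(y,k)$, and describe subsets of $X$ and $X_0$ by conditions on these coordinates.

$(\Rightarrow)$ Let $\lambda$ be a RIM section. Its image under $\rho$ is a RIM section for $\Omega\to Y$. By Lemma \ref{lem: Haar},
\begin{equation}\label{eq: marginal}
\lambda_y(\rho^{-1}(E))=m(E_y)\qquad\text{for all Borel }E\subseteq\Omega .
\end{equation}
For $c\in\Sigma$, the function $h_c(y)=\lambda_y\{v_e(c)=1\}$ is continuous. Above $B_n$, the equality $v_e(c)=1$ implies $k\in R_n$, so $h_c\le2^{-n}$ on $B_n$. Hence $h_c(y_\infty)=0$. Choose points $y_n\in A_n$, independently of $c$. Then $y_n\to y_\infty$, so $h_c(y_n)\to0$ for every $c\in\Sigma$.

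For $y\in Y$ define a finite measure $\tau_y$ on $Z$ by
\[
\tau_y(d)=\lambda_y\{\omega\notin O,\ u_e\in d\},\qquad d\in\Clop(Z).
\]
By \eqref{eq: marginal} and Proposition \ref{prop: filling}(1), $\tau_y(Z)\ge1/2$. For the same reason, $\tau_y(d)$ differs by at most $2^{-s-1}$ from $\lambda_y\{\omega\notin O_s,\ u_e\in d\}$, which is a continuous function of $y$. So $y\mapsto\tau_y$ is continuous, and the probability measures $\mu_n=\tau_{y_n}/\tau_{y_n}(Z)$ converge. Finally, \eqref{eq: f} gives
\[
\tfrac12\mu_n(c_n)\le\lambda_{y_n}\{\omega\notin O_n,\ u_e\in c_n\}\le h_c(y_n)+m(R_n)\longrightarrow0 .
\]
Thus $\Sigma$ is negligible.

$(\Leftarrow)$ Let $(\mu_n)$ witness that $\Sigma$ is negligible. Put $\mu^y=\mu_n$ for $y\in L_n$, and $\mu^{y_\infty}=\lim_n\mu_n$. The map $y\mapsto\mu^y$ is continuous. For $\omega=(y,k)$ let
\[
\nu_\omega=\begin{cases}\delta_{\xi(\omega)}&\text{if }\omega\in O,\\ \mu^y&\text{if }\omega\notin O.\end{cases}
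\]

We first construct a RIM section $\kappa$ for $\pi_0$. The product measure $\eta_\omega=\delta_\omega\otimes\bigotimes_{g\in G}\nu_{g\omega}$ is supported on the points of $X_0$ above $\omega$, and $h_*\eta_\omega=\eta_{h\omega}$ for all $h\in G$. For clopen $D\subseteq X_0$ let
\[
\kappa_y(D)=\int_K\eta_{(y,k)}(D)\,dm(k).
\]
If $D=\{\omega\in E,\ u_g\in d_g\text{ for }g\in F\}$ is a clopen cylinder, the integrand is the Borel function
\[
1_E(y,k)\prod_{g\in F}\nu_{g(y,k)}(d_g).
\]
Every clopen set is a finite disjoint union of cylinders. So $\kappa_y$ is a well-defined probability measure on $\pi_0^{-1}(y)$, and $\kappa$ is equivariant by the invariance of $m$. If we replace $O$ by $O_s$ in the definition of $\nu$, the displayed integrand becomes continuous on $\Omega$, and its integral over each fibre changes by at most $|F|\,2^{-s-1}$. Hence $y\mapsto\kappa_y(D)$ is a uniform limit of continuous functions, and $\kappa$ is a RIM section.

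Next we lift $\kappa$ to $X$. Call a Borel set $T\subseteq X_0$ \emph{approximable} if for every $\varepsilon>0$ there is a clopen set $D$ with $\sup_y\kappa_y(T\triangle D)<\varepsilon$. The approximable sets form a $G$-invariant algebra, and $y\mapsto\kappa_y(T)$ is continuous for each of them.

Extend $f$ to $\bar f\colon X_0\to2^\Sigma$ by giving it the value $0$ on $\pi_0^{-1}(y_\infty)$. For $c\in\Sigma$ let $T_c=\{x:\bar f(x)(c)=1\}$. This is the union of the clopen sets $T_c\cap\pi_0^{-1}(L_n)$. For $y\in L_n$, \eqref{eq: f} gives
\[
\kappa_y(T_c)\le m(R_n)+\kappa_y\{\omega\notin O_n,\ u_e\in c_n\}\le2^{-n}+\|O\setminus O_n\|+\mu_n(c_n),
\]
which tends to $0$ as $n\to\infty$. So the clopen sets $T_c\cap\pi_0^{-1}(L_0\cup\dots\cup L_N)$ show that $T_c$ is approximable.

The map $\sigma\colon X_0\to X$ given by $\sigma(x)=(x,(\bar f(gx))_g)$ is equivariant, and $\pi\circ\sigma=\pi_0$. For clopen $D\subseteq X$, the set $\sigma^{-1}(D)$ is a finite Boolean combination of clopen sets and translates of the sets $T_c$. It is therefore approximable. Hence $\lambda_y(D)=\kappa_y(\sigma^{-1}(D))$ defines a RIM section for $\pi$.
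\end{proof}

In a forcing extension we view the ground model set $\Sigma$ as a family of sequences of clopen subsets of $\widehat Z$.

\begin{proposition}\label{prop: persists}
In any forcing extension, $\widehat\pi_{Z,\Sigma}$ is RIM if and only if $\Sigma$ is negligible there, that is, with respect to $\Prob(\widehat Z)$.
\end{proposition}

\begin{proof}
By Section \ref{sec: forcing}, $\widehat Y$ is a free minimal Cantor flow and $\widehat\Omega=\widehat Y\times\widehat K$ is a minimal skew product. Here $\widehat K$ is the group of $2$-adic integers of the extension.

Passing to completions creates no new clopen sets. Hence the sequences $(z_j)$ and $(w_j)$ remain dense, the list $(F_s,U_s)$ remains exhaustive, and the sets $L_n$ still determine a neighbourhood base at $y_\infty$. The conditions imposed on $M_s$, $J_p$, $A_n$, $B_n$ and $R_{n,j}$ only concern finitely many clopen sets at a time, so they also remain true.

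We may therefore repeat the construction in the extension, starting from $\widehat\Omega$, $\widehat Z$ and $\Sigma$ and making the same choices. This gives a flow
\[
X^*\subseteq\widehat\Omega\times\widehat Z^{\,G}\times(2^\Sigma)^G
\]
to which Proposition \ref{prop: minimal} and Theorem \ref{thm: realization} apply. The ground model flow $X$ is a nonempty invariant subset of $X^*$, and its uniformity is the induced one. Since $X^*$ is minimal, $X$ is dense in it. So $X^*=\widehat X$, and the projection $X^*\to\widehat Y$ is $\widehat\pi_{Z,\Sigma}$.
\end{proof}

\section{Two cases of absoluteness}\label{sec: absolute}

In this section $G$ is any topological group and $\pi\colon X\to Y$ is any extension of $G$-flows. Let $\B$ be a complete Boolean algebra, and suppose that some nonzero $b_0\in\B$ forces that $\widehat\pi$ is RIM. We work below $b_0$, and fix a name $\dot P$ for an operator $C(\widehat X)\to C(\widehat Y)$ as in Fact \ref{fac: operator}. It is forced to have norm one.

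Given $\phi\in C(X)$ and $\varepsilon>0$, we call $(b,h)$ an \emph{$\varepsilon$-approximation of $\phi$} if $0<b\le b_0$, $h\in C(Y)$, and $b$ forces $\|\dot P\widehat\phi-\widehat h\|<\varepsilon$. The ground model functions are dense in $C(\widehat Y)$, so the conditions $b$ occurring in $\varepsilon$-approximations of $\phi$ are dense below $b_0$.

\begin{proposition}\label{prop: random}
If $\B$ is a measure algebra, then $\pi$ is RIM.
\end{proposition}

\begin{proof}
Let $\varphi$ be a strictly positive $\sigma$-additive probability measure on the part of $\B$ below $b_0$. Names for bounded real numbers correspond to bounded random variables on this measure algebra. For $\phi\in C(X)$ and $y\in Y$, let $P\phi(y)$ be the expectation of the random variable named by $(\dot P\widehat\phi)(y)$. Then $P$ is positive, linear and equivariant, and $P(h\circ\pi)=h$ for $h\in C(Y)$, since the corresponding statements about $\dot P$ are forced.

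It remains to check that $P\phi$ is continuous. Given $\varepsilon>0$, choose $\varepsilon$-approximations $(b_i,h_i)$ of $\phi$ such that the $b_i$ form a maximal antichain below $b_0$. This antichain is countable, and $\|h_i\|\le\|\phi\|+\varepsilon$. So $\sum_i\varphi(b_i)h_i$ converges uniformly, and its sum is within $\varepsilon$ of $P\phi$ at every point. Thus $P\phi\in C(Y)$, and Fact \ref{fac: operator} applies.
\end{proof}

\begin{proposition}\label{prop: small}
If $X$ is metrizable, then $\pi$ is RIM.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be a countable dense subset of $C(X)$. Choose a decreasing sequence of conditions below $b_0$ such that, for each $\phi\in\mathcal D$ and $n\ge1$, some term of the sequence occurs in a $1/n$-approximation of $\phi$. Call an approximation \emph{good} if its condition is a term of this sequence. Since $\dot P$ has norm one, every $\phi\in C(X)$ has good $\varepsilon$-approximations for all $\varepsilon>0$.

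If $(b,h)$ and $(b',h')$ are good $\varepsilon$- and $\varepsilon'$-approximations of $\phi$, then the smaller of $b,b'$ forces $\|\widehat h-\widehat h'\|<\varepsilon+\varepsilon'$. So $\|h-h'\|<\varepsilon+\varepsilon'$ holds in the ground model. As $\varepsilon\to0$, the functions $h$ therefore converge uniformly to a function $P\phi\in C(Y)$.

Each property in Fact \ref{fac: operator} passes from $\dot P$ to $P$ in the same way. For example, let $(b,h)$ and $(b',h')$ be good $\varepsilon$-approximations of $\phi$ and $g\phi$. The smaller condition forces $\|g\widehat h-\widehat h'\|<2\varepsilon$, and letting $\varepsilon\to0$ gives $gP\phi=P(g\phi)$.
\end{proof}

\begin{remark}\label{rem: MA}
The proof only needs a filter meeting as many dense sets as the weight of $X$. So under Martin's Axiom for $\aleph_1$ dense sets, no ccc forcing adds a RIM section when $X$ has weight $\aleph_1$.
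\end{remark}

\section{Adding relatively invariant measures}\label{sec: adding}

We return to a countably infinite discrete group $G$ and the Cantor flow $Y$ of Lemma \ref{lem: base}.

\subsection{A characterization of measure algebras}

\begin{proposition}\label{prop: algebra}
Let $\B$ be a nontrivial complete Boolean algebra with $|\B|\le\cont$ which carries no $\sigma$-additive probability measure. Then there is an open extension of minimal $G$-flows $\pi\colon X\to Y$ such that $\pi$ is not RIM, but $\B$ forces that $\widehat\pi$ is RIM.
\end{proposition}

\begin{proof}
Let $Z=2^{\B}$, which is separable, and write $[b]=\{z\in Z:z(b)=1\}$. Let $\Sigma$ consist of the following sequences:
\begin{enumerate}
\item[(a)] the constant sequences whose value is one of the sets
\[
Z\setminus[1],\qquad[\neg a]\,\triangle\,(Z\setminus[a]),\qquad[a\wedge b]\,\triangle\,([a]\cap[b])\qquad(a,b\in\B);
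\]
\item[(b)] the sequences $([b_n])_n$, where $b_0\ge b_1\ge\cdots$ and $\bigwedge_nb_n=0$.
\end{enumerate}
Then $|\Sigma|\le\cont^{\aleph_0}=\cont$. Let $\pi=\pi_{Z,\Sigma}$, an open extension of minimal flows by Proposition \ref{prop: minimal}.

Let $H\subseteq\B$ be generic. Its indicator function is a point of $\widehat Z$. This point lies in none of the sets in (a), because $H$ is an ultrafilter. By genericity, it lies in only finitely many terms of each sequence in (b). So $\Sigma$ is negligible in $\V[H]$, and $\widehat\pi$ is RIM by Proposition \ref{prop: persists}.

Suppose that $\pi$ is RIM in $\V$. By Theorem \ref{thm: realization}, some convergent sequence $\mu_n\to\mu$ witnesses that $\Sigma$ is negligible. The sets in (a) are $\mu$-null, so $\varphi(b)=\mu([b])$ is a finitely additive probability measure on $\B$. Let $b_0\ge b_1\ge\cdots$ have infimum $0$. Choose $n_0<n_1<\cdots$ such that
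\[
\varphi(b_i)\le\mu_{n_i}([b_i])+2^{-i}.
\]
Put $b'_n=b_i$ for $n_{i-1}<n\le n_i$, where $n_{-1}=-1$. The sequence $([b'_n])_n$ belongs to $\Sigma$. Hence $\mu_{n_i}([b_i])\to0$, and so $\varphi(b_i)\to0$. Thus $\varphi$ is $\sigma$-additive, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm: main}
Let $G$ be a countably infinite group, and let $\B$ be a nontrivial ccc complete Boolean algebra with $|\B|\le\cont$. The following are equivalent:
\begin{enumerate}
\item $\B$ is a measure algebra;
\item $\B$ adds a RIM section to no extension of $G$-flows;
\item $\B$ adds a RIM section to no open extension of minimal $G$-flows with metrizable base.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) by Proposition \ref{prop: random}, and (2) trivially implies (3).

Assume (3). By Proposition \ref{prop: algebra}, for every nonzero $b\in\B$ the algebra of elements below $b$ carries a $\sigma$-additive probability measure. By the ccc, the supremum of the null elements of such a measure is the supremum of countably many of them, so it is null. Below its complement in $b$, the measure is strictly positive.

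Thus the elements below which $\B$ is a measure algebra are dense. A maximal antichain of such elements is countable. A convex combination of the corresponding measures, with positive coefficients, is a strictly positive $\sigma$-additive probability measure on $\B$.
\end{proof}

We can now answer \cite[Question 2.5]{HZ}.

\begin{corollary}\label{cor: cohen}
Every countably infinite group has an open extension of minimal flows which is not RIM, but becomes RIM after adding one Cohen real. Consequently, if ZFC is consistent, the statement ``$\pi$ is RIM'' is not $\Delta_1$, even for open extensions of minimal $\Z$-flows.
\end{corollary}

\begin{proof}
The Cohen algebra has size $\cont$, is atomless, and has a countable dense subset $\{d_i:i\in\N\}$. Suppose that $\varphi$ is a $\sigma$-additive probability measure on it. Splitting $d_i$ into sufficiently many nonzero pieces, we find $0<d_i'\le d_i$ with $\varphi(d_i')\le2^{-i-2}$. Then $\bigvee_id_i'=1$ has measure at most $1/2$, which is absurd. So Proposition \ref{prop: algebra} applies.

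For the last assertion, a $\Pi_1$ statement about $\pi$ which holds in $\V[H]$ also holds in $\V$.
\end{proof}

\begin{remark}
The examples factor as $X\to\Omega\to Y$, an irreducible extension of a compact group extension. This is the shape of the extension $\pi^*$ in the structure theorem for tame flows \cite[Theorem 1.3]{HZ}. So openness and this shape together do not make RIM absolute.
\end{remark}

\subsection{Examples of minimal weight}
Let $\mathcal A$ and $\mathcal B$ be families of subsets of $\N$. A set $S\subseteq\N$ \emph{separates} them if $a\setminus S$ and $b\cap S$ are finite for all $a\in\mathcal A$ and $b\in\mathcal B$.

\begin{fact}[Hausdorff \cite{Ha}]\label{fac: gap}
There are families $\mathcal A$ and $\mathcal B$ of size $\aleph_1$ such that $a\cap b$ is finite for all $a\in\mathcal A$ and $b\in\mathcal B$, but no set separates them.
\end{fact}

\begin{theorem}\label{thm: gap}
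For every countably infinite group $G$ there is an open extension of minimal $G$-flows $\pi\colon X\to Y$, with $Y$ metrizable and $X$ of weight $\aleph_1$, such that:
\begin{enumerate}
\item $\pi$ is not RIM;
\item $\widehat\pi$ is RIM in every forcing extension in which $\omega_1^{\V}$ is countable;
\item whenever $\pi$ factors as $X\to X'\to Y$ through a metrizable flow $X'$, the extension $X'\to Y$ is RIM.
\end{enumerate}
No extension with $X$ of smaller weight satisfies (1) and (2).
\end{theorem}

\begin{proof}
Take $\mathcal A$ and $\mathcal B$ as in Fact \ref{fac: gap}. Let $Z=2^{\N}$ and $C_n=\{z:z(n)=1\}$. For $a\in\mathcal A$ and $b\in\mathcal B$ define
\[
c^a_n=\begin{cases}Z\setminus C_n&\text{if }n\in a,\\ \emptyset&\text{if }n\notin a,\end{cases}
\qquad\qquad
c^b_n=\begin{cases}C_n&\text{if }n\in b,\\ \emptyset&\text{if }n\notin b.\end{cases}
\]
Let $\Sigma$ be the set of all these sequences, and let $\pi=\pi_{Z,\Sigma}$. Then $X$ has weight at most $\aleph_1$.

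(1) If $(\mu_n)$ witnessed that $\Sigma$ is negligible, then $S=\{n:\mu_n(C_n)>1/2\}$ would separate $\mathcal A$ and $\mathcal B$. So $\pi$ is not RIM, by Theorem \ref{thm: realization}.

(2) In the extension, enumerate $\mathcal A=\{a_i:i\in\N\}$ and $\mathcal B=\{b_i:i\in\N\}$. The set
\[
S=\bigcup_i\big(a_i\setminus(b_0\cup\dots\cup b_i)\big)
\]
separates them. Its indicator function lies in only finitely many terms of each sequence in $\Sigma$. So $\Sigma$ is negligible there, and Proposition \ref{prop: persists} applies.

(3) Collapse $\omega_1$. By (2) there is a RIM section for $\widehat X\to\widehat Y$, and its image is a RIM section for $\widehat{X'}\to\widehat Y$. By Proposition \ref{prop: small}, $X'\to Y$ is RIM in the ground model.

Finally, a compact space of countable weight is metrizable. So Proposition \ref{prop: small} gives the last assertion, and it also shows that $X$ has weight exactly $\aleph_1$.
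\end{proof}

Parts (1) and (3) do not mention forcing. Since $G$ is countable, $X$ is the inverse limit of its metrizable factors over $Y$. Thus RIM extensions of a fixed metrizable minimal flow are not closed under inverse limits, even over countably directed index sets.

Theorem \ref{thm: main} does not cover forcing notions without the ccc, or algebras of size greater than $\cont$. The following case is not decided by our results.

\begin{question}
Can Sacks forcing add a RIM section to an extension of minimal flows?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMWW}
J.~Auslander, D.~McMahon, J.~van der Woude and T.~S. Wu,
\emph{Weak disjointness and the equicontinuous structure relation},
Ergodic Theory Dynam. Systems \textbf{4} (1984), 323--351.

\bibitem{BZ}
G.~Basso and A.~Zucker,
\emph{Topological groups with tractable minimal dynamics},
arXiv:2412.05659.

\bibitem{El}
R.~Ellis,
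\emph{Universal minimal sets},
Proc. Amer. Math. Soc. \textbf{11} (1960), 540--543.

\bibitem{Gl75}
S.~Glasner,
\emph{Relatively invariant measures},
Pacific J. Math. \textbf{58} (1975), 393--410.

\bibitem{Gl18}
E.~Glasner,
\emph{The structure of tame minimal dynamical systems for general groups},
Invent. Math. \textbf{211} (2018), 213--244.

\bibitem{Ha}
F.~Hausdorff,
\emph{Summen von $\aleph_1$ Mengen},
Fund. Math. \textbf{26} (1936), 241--255.

\bibitem{HZ}
D.~M. Hoffmann and A.~Zucker,
\emph{The structure of tame minimal flows},
arXiv:2612.47220.

\bibitem{Jech}
T.~Jech,
\emph{Set theory}, third millennium edition,
Springer, Berlin, 2003.

\bibitem{Ox}
J.~C. Oxtoby,
\emph{Ergodic sets},
Bull. Amer. Math. Soc. \textbf{58} (1952), 116--136.

\bibitem{Pe}
A.~Pe\l czy\'nski,
\emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions},
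Dissertationes Math. \textbf{58} (1968).

\bibitem{SWW}
D.~Sullivan, B.~Weiss and J.~D.~M. Wright,
\emph{Generic dynamics and monotone complete $C^*$-algebras},
Trans. Amer. Math. Soc. \textbf{295} (1986), 795--809.

\bibitem{Wi}
S.~Williams,
\emph{Toeplitz minimal flows which are not uniquely ergodic},
Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 95--107.

\end{thebibliography}

\end{document}
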